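\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,bm,slashed}
\allowdisplaybreaks
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\gc}{\gamma_{\rm cusp}}
\newcommand{\T}{\bm{T}}
\newcommand{\Q}{\bm{Q}}
\newcommand{\V}{\bm{V}}

\title{Resummation for (forward) top-quark pair production at large invariant mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The tail of the top-quark pair invariant mass distribution is dominated by gluon fusion at small scattering angles. There the threshold soft function contains double logarithms of $M_{t\bar t}/m_T$, with $m_T$ the transverse mass. No choice of soft scale removes them, and the NNLO+NNLL$'$ calculation leaves them unresummed. We resum them jointly with the threshold and small-mass logarithms, at finite $N_c$ and for any ratio $p_T/m_t$. The result retains NNLO+NNLL$'$ accuracy at fixed angle and contains the four highest towers of all three logarithms in the forward region, where previously not even the leading tower was complete. We show that the leading Regge logarithms of the massive quark cancel in the unpolarized hard function at $\mu=m_T$. The soft function splits into a Drell-Yan factor, two collinear-soft factors and a Glauber factor. The last of these starts at three loops, does not exponentiate, and is obtained as a double integral. The formulas reproduce the forward limit of the two-loop soft function and predict its two highest logarithms at three loops. All results are analytic.}

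\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

Top-quark pairs with an invariant mass $M\equiv M_{t\bar t}$ of several TeV probe some of the shortest distances accessible at the LHC. Heavy resonances and contact interactions would appear first in the tail of the $M$ distribution, so the QCD prediction for this tail must be well understood.

In fixed-order perturbation theory the distribution is known at next-to-next-to-leading order (NNLO) \cite{CHM1,CHM2}. The tail receives large corrections from soft gluons, which were resummed in \cite{KS,Ahrens}, and from logarithms of the top-quark mass, which were included in \cite{FPY1,PSWY}. Czakon et al.\ \cite{Czakon} combined these calculations into a prediction at NNLO+NNLL$'$ accuracy. To our knowledge this is still the most accurate resummed result for the tail. Later work has provided the NNLO soft function with full mass dependence \cite{WXYZ} and has treated other observables and final states \cite{DLS,Charg}.

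These resummations regard the scattering angle as generic, but the tail is not dominated by generic angles. Because of top-quark exchange in the $t$ and $u$ channels, the Born cross section for gluon fusion is flat in
\begin{equation}
Y=\ln\frac{M^2}{m_T^2}\,,\qquad m_T^2=p_T^2+m_t^2\,,
\end{equation}
all the way up to $Y=\ln(M^2/m_t^2)$. A typical event therefore has $m_T\ll M$ \cite{Czakon,Caola}. It was found in \cite{Czakon} that the NNLO hard function is well behaved in this region at the scale $m_T$, whereas the soft function contains terms $\alpha_s^nY^{2n}$ at every scale. Once $Y$ is counted as large, the leading logarithmic tower of the NNLO+NNLL$'$ result is thus incomplete from the third order on.

One might expect to solve this problem by splitting the soft function into wide-angle and collinear-soft parts, as is done for nearby jets \cite{BTWZ,PTW,BDMR}. This is not sufficient. Each top quark is collinear to an \emph{incoming} gluon, and Glauber phases then spoil color coherence \cite{FKS,CdFR}. The resulting logarithms have been resummed for non-global observables \cite{BNS,DFMN}, including top-pair production with a jet veto \cite{Banerjee}, and they also occur in global ones \cite{BSZ,FH,BFH,BHNS}. The closest calculation to ours is that of Dasgupta, Fraley, Monni and Nabeebaccus \cite{DFMN} for rapidity gaps in the Drell-Yan process. They write real plus virtual emission as a double commutator and reduce the leading terms with two Glauber exchanges to a double integral. The same two devices are used below.

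In this paper we resum the forward logarithms together with the threshold and small-mass logarithms. The result contains all terms $\alpha_s^nL^k$ with $2n-3\le k\le 2n$, where $L$ is any of the three logarithms, and it preserves NNLO+NNLL$'$ accuracy at fixed angle. The derivation is of the kind usual for resummation formulas, namely an analysis of momentum regions followed by evolution between them. It is not an all-order diagrammatic proof. Its inputs are factorization in the soft limit \cite{KS,Ahrens,FPY1}, the leading-logarithmic Reggeization of the quark \cite{FS,BF}, and the standard factorization of soft radiation ordered in transverse momentum \cite{CG1,CG2,AMFS,FHP}. As in \cite{Czakon}, logarithms from closed top-quark loops are left to the fixed-order matching and are excluded from all statements about logarithmic accuracy. We do not present a numerical study.

The paper is organized as follows. Section~\ref{sec:matching} explains how the new resummation is combined with existing calculations. In section~\ref{sec:resum} we derive it and establish its accuracy. Section~\ref{sec:checks} compares it with two-loop results, section~\ref{sec:results} discusses the resummed cross section, and we conclude in section~\ref{sec:conclusions}. Integrals, color traces and perturbative coefficients are given in the appendices.

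\section{Matching forward and fixed-angle calculations}
\label{sec:matching}

Let $N$ be the Mellin variable conjugate to $M^2/s$, and set $\bar N=Ne^{\gamma_E}$ and $a=\alpha_s/4\pi$. In the soft limit $N\to\infty$ the cross section is \cite{Ahrens,Czakon}
\begin{equation}
\label{eq:xs}
\frac{d^2\widetilde\sigma(N)}{dM\,d\cos\theta}=\frac{8\pi\beta_t}{3sM}\sum_{ij}\widetilde{\mathcal L}_{ij}\,\widetilde c_{ij}\,,\qquad
\widetilde c_{ij}=\Tr\big[\bm H^m_{ij}\,\widetilde{\bm s}^m_{ij}\big]\,.
\end{equation}
Here $\beta_t^2=1-4m_t^2/M^2$, the $\widetilde{\mathcal L}_{ij}$ are parton luminosities, and $\bm H^m$ and $\widetilde{\bm s}^m$ are the hard and soft matrices with full mass dependence. For $m_t\to0$ their mass singularities are contained in two scalar functions \cite{FPY1},
\begin{equation}
\label{eq:CD}
C_D=1+aC_F\Big(L_m^2+L_m+4+\frac{\pi^2}{6}\Big)+\dots,\qquad
\widetilde s_D=1-aC_F\Big(\ell_m^2+2\ell_m+\frac{5\pi^2}{6}\Big)+\dots,
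\end{equation}
with $L_m=\ln(\mu^2/m_t^2)$ and $\ell_m=\ln(m_t^2/\bar N^2\mu^2)$. We divide these out for every value of $m_t$,
\begin{equation}
\hat{\bm H}=\bm H^m/C_D^2\,,\qquad \hat{\bm s}=\widetilde{\bm s}^m/\widetilde s_D^{\,2}\,.
\end{equation}
No approximation is involved, and $\hat{\bm H}$ and $\hat{\bm s}$ become the massless functions for $p_T\gg m_t$. Renormalization-group (RG) evolution then gives
\begin{equation}
\label{eq:master}
\widetilde c(\mu_f)=\Tr\big[\hat{\bm U}\hat{\bm H}(\mu_h)\hat{\bm U}^\dagger\,\hat{\bm s}(\mu_s)\big]\,
\widetilde U_D^2(\mu_f,\mu_{dh},\mu_{ds})\,C_D^2(\mu_{dh})\,\widetilde s_D^{\,2}(\mu_{ds})\,,
\end{equation}
where $\hat{\bm U}=\widetilde{\bm U}^m(\mu_f,\mu_h,\mu_s)/\widetilde U_D(\mu_f,\mu_h,\mu_s)$. The evolution factors $\widetilde{\bm U}^m$ and $\widetilde U_D$ are those of sections 3.2 and 3.3 of \cite{Czakon}. The matching functions are needed to NNLO and are available from \cite{Ahrens,FPY1,WXYZ,BCF}, the massive two-loop amplitude in numerical form. We use the scales
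\begin{equation}
\label{eq:scales}
\mu_h=m_T\,,\quad \mu_s=\frac{M}{\bar N}\,,\quad \mu_c=\frac{m_T}{\bar N}\,,\quad \mu_{dh}=m_t\,,\quad \mu_{ds}=\frac{m_t}{\bar N}\,,
\end{equation}
of which $\mu_c$ is new.

We shall see that only the soft matrix in eq.~(\ref{eq:master}) needs further resummation. In the gluon channel we replace it by
\begin{equation}
\label{eq:replace}
\hat{\bm s}(\mu_s)=\hat{\bm s}^{\rm NNLO}(\mu_s)+\Big(\hat{\bm s}^{f}-\hat{\bm s}^{f}\big|_{\rm NNLO}\Big)\,.
\end{equation}
The resummed forward soft matrix $\hat{\bm s}^f$ is given in eq.~(\ref{eq:sf}), and the last term is its expansion in $a(\mu_s)$. The fixed-order matrix must include the imaginary three-parton terms, which are contained in \cite{WXYZ} but not in \cite{FPY2}. The quark channel has no $t$-channel pole and is left unchanged. Finally we match to fixed order in the usual way,
\begin{equation}
\label{eq:matched}
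d\sigma=d\sigma^{\rm res}+\Big(d\sigma^{\rm NNLO}-d\sigma^{\rm res}\big|_{\rm NNLO}\Big)\,.
\end{equation}

The bracket in eq.~(\ref{eq:replace}) starts at order $a^3$. It depends on $N$ only through the running coupling, and it has no singularity for $m_t\to0$ at fixed angle. It therefore affects neither the NNLO matching nor the NNLL$'$ accuracy at fixed angle. The lowest scale is still $\mu_{ds}$, so the Mellin inversion can be carried out as in \cite{Czakon}.

\section{Mellin-space resummation in the forward-soft limit}
\label{sec:resum}

\subsection{Kinematics and color structure}

Consider $g(p_1)+g(p_2)\to t(p_3)+\bar t(p_4)$ in the
\begin{equation}
\label{eq:limit}
\text{forward-soft limit:}\qquad M\gg m_T\ge m_t\gg M/N\,.
\end{equation}
The last inequality is also assumed in \cite{Czakon}. It ensures that soft radiation neither produces top quarks nor deflects them. We take the top quark to be close to $p_1$; the backward region follows from $3\leftrightarrow4$. At leading power $-t_1=2p_1\cdot p_3=m_T^2$ and $-u_1=2p_2\cdot p_3=M^2$, so that $Y=-\ln x_t$ in the notation of \cite{Czakon}. The large logarithms are
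\begin{equation}
L_N=\ln\bar N\,,\qquad Y\,,\qquad \Lambda=\ln\frac{m_T^2}{m_t^2}\,,
\end{equation}
and we keep the exact dependence on $r=p_T^2/m_T^2$. The vectors $n$ and $\bar n$ are light-like and point along $p_1$ and $p_2$, with $n\cdot\bar n=2$.

In color space we define
\begin{equation}
\Q=\T_1+\T_3\,,\qquad \bar\Q=\T_2+\T_4\,,\qquad \V=\T_1\cdot\T_2\,.
\end{equation}
The pair $(1,3)$ is in one of three representations $R\in\{F,-,+\}$, which for $N_c=3$ are $\bm3$, $\bar{\bm6}$ and $\bm{15}$. Their Casimirs $C_F+\Delta_R$ and dimensions $d_R$ are given by
\begin{equation}
\Delta_F=0\,,\quad \Delta_\pm=N_c\pm1\,,\qquad d_F=N_c\,,\quad d_\pm=\tfrac12N_c(N_c\mp1)(N_c\pm2)\,.
\end{equation}
We write $\bm P_R$ for the projectors, and $\bar{\bm P}_R$ for those of the pair $(2,4)$. The color singlets of all four partons have an orthonormal basis $|R\rangle$, and on this space $\Q^2=\bar\Q^2\equiv\T_t^2$. The Born amplitude is proportional to $|F\rangle$.

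We obtain the anomalous dimension of the amplitude in $\hat{\bm H}$ from the massive result of \cite{FNPY}. We drop terms of order $m_T^2/M^2$, which include the three-parton correlation, use color conservation, and subtract the anomalous dimension of $C_D$. Up to an imaginary constant, the result through two loops is
\begin{equation}
\label{eq:Gamma}
\hat{\bm\Gamma}=\gc\Big[Y\,\T_t^2+2\pi i\,\V-(C_A+C_F)\ln\frac{\mu^2}{m_T^2}\Big]+2\gamma^g+2\gamma^q\,,
\end{equation}
with $\gc=4a+\dots$. This has the familiar high-energy form \cite{DDGMW}, and it holds for every $r$.

\subsection{The hard function}
\label{sec:hard}

At leading logarithmic order in $Y$ the amplitude is given by the exchange of a Reggeized quark \cite{FS,BF},
\begin{equation}
\mathcal M\propto|F\rangle\;\bar u(p_3)\,\slashed e_1\,\frac{e^{Y\hat\omega}}{\slashed q-m_t}\,\slashed e_2\,v(p_4)\,.
\end{equation}
Here $q=p_{3\perp}$ and the polarization vectors are transverse. All other terms have at most $n-1$ powers of $Y$ at $n$ loops. In $4-2\epsilon$ dimensions the trajectory is \cite{FS,KLPV,ABFF}
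\begin{equation}
\hat\omega=\frac{g^2C_F}{2\pi}\,(\slashed q-m_t)\int\frac{d^{2-2\epsilon}k}{(2\pi)^{2-2\epsilon}}\,
\frac{\slashed q-\slashed k+m_t}{\bm k^2\,[(\bm q-\bm k)^2+m_t^2]}\,.
\end{equation}
With one Feynman parameter, and using $\slashed q^2=-p_T^2$, we find
\begin{align}
\hat\omega&=2aC_F\Big(\frac{\mu^2}{m_T^2}\Big)^{\epsilon}\,\frac{\slashed q-m_t}{m_T^2}\int_0^1dx\,\frac{(1-x)\slashed q+m_t}{[x(1-rx)]^{1+\epsilon}}+\mathcal O(\epsilon)\nonumber\\
&=2aC_F\Big[\frac1\epsilon+\ln\frac{\mu^2}{m_T^2}+\frac{m_t\,\slashed q}{p_T^2}\,\Lambda\Big]+\mathcal O(\epsilon)\,.
\label{eq:traj}
\end{align}
The pole agrees with eq.~(\ref{eq:Gamma}) and is removed by renormalization. At $\mu=m_T$ what remains is $\vartheta\slashed q$, with $\vartheta$ real.

Let $B(\slashed q)$ and $B'(\slashed q)$ be the $t$-channel factors in the amplitude and in its conjugate. At leading power the sum over spins and polarizations is proportional to
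\begin{equation}
\label{eq:spin}
\tr\big[\slashed n\,B(\slashed q)\,\slashed{\bar n}\,B'(\slashed q)\big]=\tr\big[\slashed n\,\slashed{\bar n}\,B(-\slashed q)\,B'(\slashed q)\big]\,.
\end{equation}
The factors $e^{\mp Y\vartheta\slashed q}$ cancel in this product. The Regge factor at $\mu=m_T$ is thus a spin rotation, and the unpolarized hard function has no terms $a^nY^n$.

We also need the absorptive part of the one-loop amplitude. It comes from the $gg$ and $t\bar t$ cuts, in which gluon exchange precedes or follows top-quark exchange. Both cuts give the transverse integral that defines the trajectory \cite{FS}, and their sum is $i\pi(\T_1\cdot\T_2+\T_3\cdot\T_4)\,\hat\omega/C_F$ acting on the Born amplitude. At $\mu=m_T$ its interference with the Born term is proportional to $\tr[\slashed n\slashed{\bar n}\slashed q]=0$.

We conclude that $\hat{\bm H}(m_T)$ equals $\mathcal H\,|F\rangle\langle F|$, where
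\begin{equation}
\label{eq:H}
\mathcal H=\mathcal H^{\rm LO}\big[1+a\,h_1(r)+a^2\,Y\,h_2(r)+\dots\big]\,,
\end{equation}
plus three kinds of entries. These are real off-diagonal entries starting at relative order $a$, imaginary ones starting at $a^2Y$, and entries without an index $F$ starting at $a^2$. The omitted terms in eq.~(\ref{eq:H}) are $a^2$, $a^3Y^2$ and higher. The functions $h_1$ and $h_2$ are contained in the NNLO hard function.

\subsection{The soft function without Glauber phases}
\label{sec:coh}

The soft function is a squared matrix element of four Wilson lines. Each emitted parton, of transverse momentum $k_T$ and rapidity $y$, carries the weight
\begin{equation}
w(k)=e^{-2Nk^0/M}=\exp\Big(-\frac{2Nk_T}{M}\cosh y\Big)\,.
\end{equation}
Real emission is suppressed for $|y|>\ln(\mu_s/k_T)$, and a gluon resolves line 1 from line 3, or 2 from 4, for $|y|>Y/2$. The first boundary closes at $k_T=\mu_s$, and the two boundaries meet at $k_T=\mu_c$. These points define a wide-angle region and two collinear-soft regions. Partons at intermediate rapidities with $k_T\sim\mu_c$ are not measured. They can contribute only together with Glauber exchange, and they are included in the counting of section~\ref{sec:acc}.

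Suppose first that all four lines are outgoing, so that ordinary collinear-soft factorization applies \cite{BTWZ,PTW}. A wide-angle gluon sees two lines with charges $\Q$ and $\bar\Q$. A forward collinear-soft gluon sees lines 1 and 3, together with one line along $\bar n$ of charge $-\Q$. The weight is multiplicative, so the soft function is a product over the regions. Each factor is a number in a given channel $R$. Through two loops its logarithm is a sum over color dipoles, and hence
\begin{equation}
\label{eq:coh}
\hat{\bm s}^{\rm coh}(\mu)=\exp\Big[\T_t^2\,\sigma_w(\mu)+(C_A+C_F-\T_t^2)\,\sigma_c(\mu)\Big]\,.
\end{equation}
We used $-2\T_1\cdot\T_3=C_A+C_F-\Q^2$. The remaining collinear-soft terms are proportional to $C_F$ and make up $\widetilde s_D$, which has been divided out.

The function $\sigma_w$ is the Drell-Yan exponent \cite{Belitsky,BNX}. The one-loop calculation of $\sigma_c$ is given in appendix~\ref{app:csoft}. With $L_s=\ln(\mu_s^2/\mu^2)$ and $\ell=\ln(\mu_c^2/\mu^2)=L_s-Y$, the results are
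\begin{equation}
\label{eq:oneloop}
\sigma_w=a\Big(2L_s^2+\frac{\pi^2}{3}\Big)+\dots,\qquad
\sigma_c=a\Big(2\ell^2+\frac{5\pi^2}{3}-4\,\mathrm{Li}_2(r)\Big)+\dots
\end{equation}
The Drell-Yan exponent obeys $d\sigma_w/d\ln\mu=-2(\gc L_s+\gamma_w)$. The $\T_t^2$ terms in the evolution of $\hat{\bm s}^{\rm coh}$ must cancel those in eq.~(\ref{eq:Gamma}), which requires $d(\sigma_w-\sigma_c)/d\ln\mu=-2\gc Y$. Thus $\sigma_c$ obeys the same equation with $L_s\to\ell$, for every $r$. The solutions are
\begin{equation}
\label{eq:sigmares}
\sigma_w(\mu)=\sigma_w(\mu_s)-2\int_{\mu_s}^{\mu}\frac{d\nu}{\nu}\Big[\gc\ln\frac{\mu_s^2}{\nu^2}+\gamma_w\Big]\,,
\end{equation}
and the same with $\sigma_w\to\sigma_c$ and $\mu_s\to\mu_c$. The boundary values contain no large logarithms. The coefficients are listed in appendix~\ref{app:coef}.

\subsection{Color evolution with incoming lines}
\label{sec:evol}

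We now return to the physical configuration. For $\mu_c<\mu<\mu_s$, let $\rho$ be the color density matrix of the four hard partons and of all soft partons with $k_T>\mu$, including their weights. Lowering $\mu$ adds a real or a virtual gluon with $k_T=\mu$. If the color of the new gluon is summed, the soft insertion rules \cite{AMFS,FHP} give
\begin{equation}
\label{eq:insertion}
-\frac{d\rho}{d\ln\mu}=\gc\int dy\,\frac{d\phi}{2\pi}\sum_{i,j}\omega_{ij}\Big[\tfrac12\{\T_i\cdot\T_j,\rho\}-w\,\T_i^a\rho\,\T_j^a\Big]-2\pi i\,\gc\,[\V,\rho]\,.
\end{equation}
Here $\omega_{ij}=k_T^2W_{ij}/2$ with $W_{ij}=p_i\cdot p_j/(p_i\cdot k\,p_j\cdot k)$, and the sum includes the soft partons. Color conservation has been used to combine the phases of all outgoing pairs with that of the incoming pair.

Equation~(\ref{eq:insertion}) couples all multiplicities. It nevertheless closes once we integrate over the soft partons and trace over their colors. To see this, write $1=w+(1-w)$ in the virtual term.

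The part proportional to $w$ is
\begin{equation}
\frac w2\sum_{i,j}\omega_{ij}\,\big[\T_i^a,[\T_j^a,\rho]\big]\,.
\end{equation}
The trace over a soft parton annihilates any commutator with the charge of that parton. Only $i,j\in\{1,2,3,4\}$ therefore survive. Where $w$ is not small we have $|y|\ll Y/2$, and there $\omega_{ij}=1$ if $i$ and $j$ belong to opposite collinear pairs and $\omega_{ij}=0$ otherwise. The traced matrix commutes with $\Q+\bar\Q$, so the sum equals $-w\,[\Q^a,[\Q^a,\rho]]$. The rapidity integral is
\begin{equation}
\int dy\,w=2K_0\Big(\frac{2N\mu}{M}\Big)\simeq2\eta\,,\qquad \eta=\ln\frac{\mu_s}{\mu}\,.
\end{equation}

The part proportional to $1-w$ is purely virtual and is supported at $|y|\gtrsim\eta$. Earlier partons have $k_T\gg\mu$, so their rapidities are much smaller than this. A forward gluon is therefore exchanged between the charges $\Q$ and $-\Q$, and it contributes $-\{\Q^2,\rho\}$ per unit rapidity. This holds up to $y=Y/2$, that is, over an interval
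\begin{equation}
\xi=\frac Y2-\eta=\ln\frac{\mu}{\mu_c}\,.
\end{equation}
At larger $y$ the color factors are the numbers $C_A$ and $C_F$. No constant is to be added to $\xi$, because the one-loop anomalous dimension of $\sigma_c$ vanishes at $\mu=\mu_c$. The backward region gives the same result with $\bar\Q$.

We now remove the scalar evolution of the $F$ channel, which is contained in eq.~(\ref{eq:coh}). The traced density matrix then obeys
\begin{equation}
\label{eq:evol}
\frac{d\rho}{d\ln\mu}=2\gc\big[\eta\,\mathbb L+\xi\,\mathbb S+i\pi\,\mathbb V\big]\rho\,,
\end{equation}
where
\begin{equation}
\mathbb L\rho=[\Q^a,[\Q^a,\rho]]\,,\qquad \mathbb S\rho=\tfrac12\{\bm D,\rho\}\,,\qquad \mathbb V\rho=[\V,\rho]\,,
\end{equation}
and $\bm D=\Q^2+\bar\Q^2-2C_F$. This is a finite system of linear equations. Its states are not confined to the singlet space, because the emitted partons carry away color. Above $\mu_s$ the evolution is purely virtual, and eq.~(\ref{eq:Gamma}) shows that eq.~(\ref{eq:evol}) continues to hold with $\eta=0$ and $\xi=Y/2$. At $\mu=\mu_c$ the evolution stops and the trace is taken.

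\subsection{Solution of the evolution equation}

The operators $\mathbb L$ and $\mathbb S$ commute, so we sum them to all orders and expand in $\mathbb V$. Define
\begin{equation}
\label{eq:sl}
s(\mu)=2\int_{\mu_c}^{\mu}\frac{d\nu}{\nu}\,\gc\,\xi(\nu)\,,\qquad
l(\mu)=2\int_{\mu}^{\mu_s}\frac{d\nu}{\nu}\,\gc\,\eta(\nu)\,,
\end{equation}
with $l=0$ above $\mu_s$. The evolution below the lowest Glauber exchange, at the scale $\mu$, amounts to inserting $\bm O=e^{-s(\mu)\bm D}$ in the trace. That exchange turns $\bm O$ into $[\bm O,\V]$. Since $\bm O$ commutes with $\Q$, and $\T_1$ transforms in the adjoint representation,
\begin{equation}
\label{eq:adj}
\mathbb L\,[\bm O,\V]=C_A\,[\bm O,\V]\,.
\end{equation}
The operators on the representation $F$ consist of a singlet and an adjoint. Emissions therefore turn the Born state into
\begin{equation}
\label{eq:rhol}
\rho(l)\equiv e^{-l\,\mathbb L}|F\rangle\langle F|=e^{-C_Al}\,|F\rangle\langle F|+\big(1-e^{-C_Al}\big)\frac{\bm P_F\bar{\bm P}_F}{N_c^2}\,,
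\end{equation}
which is annihilated by $\bm D$ from either side.

Start from $|F\rangle\langle F|$ at a scale $\mu_0\ge\mu_s$. The term with one exchange vanishes, because $\bm O$ commutes with $\rho(l)$. For two exchanges at $\mu_1>\mu_2$ we write $s_i=s(\mu_i)$ and $l_i=l(\mu_i)$. By eqs.~(\ref{eq:adj}) and~(\ref{eq:rhol}), the trace is
\begin{multline}
e^{-C_A(l_2-l_1)}\,\Tr\Big\{[e^{-s_2\bm D},\V]\;e^{-(s_1-s_2)\mathbb S}\,[\V,\rho(l_1)]\Big\}\\
=2\,e^{-C_A(l_2-l_1)}\,\Tr\Big\{\V\,e^{-(s_1-s_2)\bm D/2}\big(1-e^{-s_2\bm D}\big)\V\rho(l_1)\Big\}\,.
\end{multline}
We insert projectors, on which $\bm D$ has the eigenvalues $D_{RR'}=\Delta_R+\Delta_{R'}$, and include a factor $-2\pi i\gc$ for each exchange. This gives the Glauber factor
\begin{multline}
\label{eq:F}
\mathcal F(\mu_0)=1-16\pi^2\int_{\mu_c}^{\mu_0}\frac{d\mu_1}{\mu_1}\,\gc(\mu_1)\int_{\mu_c}^{\mu_1}\frac{d\mu_2}{\mu_2}\,\gc(\mu_2)\;e^{-C_A(l_2-l_1)}\\
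\times\sum_{R,R'}w_{RR'}(l_1)\,e^{-D_{RR'}s_1/2}\,\sinh\frac{D_{RR'}s_2}{2}\,.
\end{multline}
The weights $w_{RR'}(l)=\Tr[\V\bm P_R\bar{\bm P}_{R'}\V\rho(l)]$ are computed in appendix~\ref{app:color}:
\begin{equation}
\label{eq:weights}
\begin{gathered}
w_{RR'}(l)=e^{-C_Al}\,\delta_{RR'}\,v_R+\big(1-e^{-C_Al}\big)\frac{p_R\,p_{R'}}{N_c^2-1}\,,\\
v_\pm=\frac{N_c\,d_\pm}{4(N_c^2-1)^2}\,,\qquad p_R=\frac{d_R\,(\Delta_R-N_c)^2}{2(N_c^2-1)}\,.
\end{gathered}
\end{equation}
The value of $v_F$ is not needed, since $D_{FF}=0$.

For eq.~(\ref{eq:replace}) we also need the off-diagonal entries with one exchange. We start from $|F\rangle\langle R|$ at $\mu_s$, which is an eigenvector of $\mathbb S$ with eigenvalue $\Delta_R$. Using eq.~(\ref{eq:adj}) and $\langle R|[\bm O,\V]|F\rangle=(e^{-2s\Delta_R}-1)\langle R|\V|F\rangle$, the trace becomes $ib_R\langle R|\V|F\rangle$, with
\begin{equation}
\label{eq:bR}
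b_R=4\pi\,e^{-\Delta_Rs(\mu_s)}\int_{\mu_c}^{\mu_s}\frac{d\mu}{\mu}\,\gc\,e^{-C_Al(\mu)}\sinh\big(\Delta_Rs(\mu)\big)\,.
\end{equation}
The resummed soft matrix at the scale $\mu_s$ is then
\begin{equation}
\label{eq:sf}
\hat{\bm s}^f=\hat{\bm s}^{\rm coh}+e^{C_F\sigma_w+C_A\sigma_c}\Big\{\big[\mathcal F(\mu_s)-1\big]\bm P_F+i\sum_{R=\pm}b_R\big(\bm P_R\V\bm P_F-\bm P_F\V\bm P_R\big)\Big\}\,.
\end{equation}
The hard function starts out in the state $|F\rangle$, and only Glauber exchange moves it to another channel. Equation~(\ref{eq:sf}) therefore contains every entry that enters the cross section with at most two exchanges in total.

\subsection{Resummation accuracy}
\label{sec:acc}

We now show that the terms kept above give the four highest towers. Call $2n-k$ the depth of a term $a^nL^k$. Depths add in products, and we need all terms of depth at most three.

The cross section is built from boundary terms at $\mu_h$, $\mu_s$ and $\mu_c$, and from evolution kernels, each of which is integrated over $\ln\mu$. Consider one such factor, with $n$ real or virtual loops at comparable transverse momenta. Each loop gives at most one rapidity logarithm. The imaginary part of a loop, which we call a phase, comes from the Glauber region and gives none. A factor with $p$ phases thus has $j\le n-p$ rapidity logarithms. Its depth is $2n-j$ for a boundary term and $2n-j-1$ for a kernel. For a product of factors it follows that
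\begin{equation}
\label{eq:depth}
\text{depth}\ \ge\ \sum_{\rm kernels}(n_i-1)+\sum_{\rm boundary}n_i+p_{\rm tot}\,.
\end{equation}
This bound allows for high-energy ladders attached to a Glauber gluon \cite{CaronHuot} and for rapidity logarithms at the low scale \cite{BHJNS}.

Terms without phases are the same for incoming and outgoing lines. In the soft function they are given by eq.~(\ref{eq:coh}). Through depth three they require one-loop boundary values and two-loop anomalous dimensions and running. In the hard function they are given by eq.~(\ref{eq:H}). Terms with odd $p_{\rm tot}$ are imaginary and drop out of the cross section, and terms with $p_{\rm tot}\ge4$ have depth at least four.

There remains $p_{\rm tot}=2$. The terms built from one-loop kernels, with the coupling evaluated at $\mu$, are those of eq.~(\ref{eq:F}). They have no counterpart for outgoing lines, where the one-loop phase is a number and cancels. By eq.~(\ref{eq:depth}), any other term of depth three must contain one two-loop kernel or one one-loop boundary term with the maximal value $j=n-p$. We go through the cases.
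\begin{enumerate}
\item \emph{One-loop boundary terms.} The soft boundary terms in eq.~(\ref{eq:oneloop}) have neither a rapidity logarithm nor a phase. In the hard function both cancel by section~\ref{sec:hard}.

\item \emph{Two-loop kernel with $p=0$, $j=2$.} The two gluons are far apart in rapidity. The correlated part of the double-soft current \cite{CG1} vanishes in this limit, which leaves only the iteration of the one-loop kernel.

\item \emph{Two-loop kernel with $p=2$.} Both loops must be virtual. The two-loop soft anomalous dimension is proportional to the one-loop one \cite{ADS}, up to the power-suppressed massive terms, and so it is linear in $i\pi$.

\item \emph{Two-loop kernel with $p=1$, $j=1$.} For the same reason there is no purely virtual term of this type. The other possibility is the one-loop soft current, for a gluon far in rapidity from all lines. In the current of \cite{CG2} every dipole has the phase $e^{i\pi\epsilon}$, except the incoming pair, which has $e^{-i\pi\epsilon}$. In the present limit the common phase multiplies the tree-level color structure and cancels against the conjugate amplitude. The extra term from the incoming pair is
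\begin{equation}
\label{eq:current}
\frac{4\pi i\,a}{\epsilon}\,c_\Gamma\Big(\frac{\mu^2}{k_T^2}\Big)^{\epsilon}\,[\V,\bm J^{(0)}]\,,\qquad
c_\Gamma=\frac{e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)}{\Gamma(1-2\epsilon)}\,,
\end{equation}
where $\bm J^{(0)}$ is the tree-level current. Its pole is the iteration of the one-loop kernel. Since $c_\Gamma=1+\mathcal O(\epsilon^2)$, no finite part remains at $\mu=k_T$. This is the ordering property found in \cite{AMFS}.
\end{enumerate}
None of these terms is present, which establishes the accuracy stated in table~\ref{tab:acc}. Four towers correspond to NNLL in the convention of table~1 of \cite{Czakon}.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & fixed angle, $L\in\{L_N,\Lambda\}$ & forward, $L\in\{L_N,\Lambda,Y\}$\\
\hline
ref.~\cite{Czakon} & $2n-4\le k\le2n$ & no complete tower for $n\ge3$\\
eqs.~(\ref{eq:master})--(\ref{eq:matched}) & $2n-4\le k\le2n$ & $2n-3\le k\le2n$\\
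\hline
\end{tabular}
\caption{\label{tab:acc}Terms $\alpha_s^nL^k$, relative to the Born cross section, that are included to all orders. Both calculations are exact through NNLO.}
\end{table}

\section{Comparison with two-loop results}
\label{sec:checks}

The massless hard and soft functions were expanded for $x_t\to0$ in section 4.2 of \cite{Czakon}, with $N_c=3$ and $n_l=5$ light flavors. They can be compared with our formulas at $r=1$. In that case $e^{C_s\sigma_c}$ is the three-direction soft function of \cite{BBM}, with color factor $C_s$. That this function and the Drell-Yan one are the two limiting values of the two-loop dipole integrals was noted in \cite{FPY2}.

Set $X=\ln x_t$, so that $L_s=\ell-X$. At one loop eq.~(\ref{eq:coh}) gives
\begin{equation}
\langle F|\hat{\bm s}^{(1)}|F\rangle=\tfrac19\big(78\,\ell^2-48\,\ell X+24X^2+31\pi^2\big)\,,
\end{equation}
as in \cite{Czakon}. At two loops, with the coefficients of appendix~\ref{app:coef}, it gives
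\begin{align}
\langle F|\hat{\bm s}^{(2)}|F\rangle={}&37.56\,\ell^4-(46.22X+22.15)\,\ell^3+(37.33X^2+20.44X+354.5)\,\ell^2\nonumber\\
&-(14.22X^3+20.44X^2+218.2X+12.95)\,\ell\nonumber\\
&+3.556X^4+6.815X^3+109.1X^2-42.58X+355.8\,.
\end{align}
All fifteen coefficients agree with \cite{Czakon} to the three digits quoted there. In particular, no rapidity logarithm appears in the real part at this order.

For the hard function, \cite{Czakon} finds no logarithm of $x_t$ at one loop when $\mu_h=m_T$, and a single logarithm $12.7\,\ln x_t$ at two loops. This is the form of eq.~(\ref{eq:H}), with $h_1(1)=(37\pi^2-168)/9$. The two-loop coefficient should be twice the finite part of the quark trajectory of \cite{BDFG},
\begin{equation}
h_2(1)=2C_F\Big[C_A\Big(\frac{404}{27}-2\zeta_3\Big)-\frac{56}{27}\,n_l+16\zeta_3(C_F-C_A)\Big]=-12.66\,.
\end{equation}
This also agrees, since $Y=-\ln x_t$.

These comparisons do not test the Glauber terms. Expanding eq.~(\ref{eq:bR}) gives $b_R=\frac{8\pi}{3}a^2\Delta_RY^3$ at two loops. In the row and column $F$, eq.~(\ref{eq:sf}) therefore predicts the imaginary part
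\begin{equation}
\label{eq:impred}
\hat{\bm s}(\mu_s)\ni\frac{8\pi i}{3}\,a^2\,\big[Y^3+\mathcal O(Y)\big]\,[\T_t^2,\V]\,,
\end{equation}
with no $Y^2$ term. In appendix~\ref{app:im} we integrate the one-loop soft current over phase space in dimensional regularization, without imposing any ordering, and recover eq.~(\ref{eq:impred}). This checks the sign and normalization of the Glauber operator, as well as the range of scales over which it acts.

\section{Results and discussion}
\label{sec:results}

In the forward region, and to the accuracy of table~\ref{tab:acc}, eq.~(\ref{eq:master}) reduces to a product of scalar functions. For $\mu_f=m_T$ it reads
\begin{equation}
\label{eq:final}
\widetilde c_{gg}=\mathcal H\;\exp\big[C_F\,\sigma_w(m_T)+C_A\,\sigma_c(m_T)\big]\;C_D^2(m_T)\,\widetilde s_D^{\,2}(m_T)\;\mathcal F(m_T)\,.
\end{equation}
The factors are given by eqs.~(\ref{eq:H}), (\ref{eq:sigmares}) and~(\ref{eq:F}), with $C_D$ and $\widetilde s_D$ evolved from $\mu_{dh}$ and $\mu_{ds}$. Other values of $\mu_f$ follow from the large-$N$ evolution of the gluon distributions. Equation~(\ref{eq:final}) and its matched form in section~\ref{sec:matching} are the main result of this paper.

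The result explains the scale dependence found in \cite{Czakon}. The choice $\mu_h=m_T=H_T/2$ removes the leading logarithms of the hard function to all orders and for every $r$. The soft function has no such scale, because it is a product of functions of $M/\bar N$ and $m_T/\bar N$. At $\mu=\mu_c$ its leading logarithms sum to $\exp(2C_FaY^2)$. For $M=2750$~GeV, $m_T=m_t$ and $\alpha_s=0.1$ the exponent is $0.65$.

To display the Glauber factor we take a fixed coupling and set $y_0=Y/2$ and $u=L_N-y_0$. With $x=\ln(\mu/\mu_c)$ and $\gc=\alpha_s/\pi$, eq.~(\ref{eq:sl}) becomes
\begin{equation}
s=\gc\big[x^2-(x-y_0)^2\,\theta(x-y_0)\big]\,,\qquad l=\gc\,(y_0-x)^2\,\theta(y_0-x)\,.
\end{equation}
The sum rules in appendix~\ref{app:color} reduce the integrand of eq.~(\ref{eq:F}), apart from the factors of $\gc$, to
\begin{equation}
\kappa\,s_2\Big[1+N_c(2l_1-l_2)-\frac{N_c^2+2}{N_c}\,s_1+\dots\Big]\,,\qquad \kappa=\frac{N_c^3}{4(N_c^2-1)}\,.
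\end{equation}
Integrating over $0<x_2<x_1<L_N$ gives
\begin{align}
\mathcal F(m_T)=1&-\frac{4\pi^2\kappa}{3}\Big(\frac{\alpha_s}{\pi}\Big)^3\big(L_N^4-u^4\big)\nonumber\\
&+16\pi^2\kappa\Big(\frac{\alpha_s}{\pi}\Big)^4\Big[\frac{N_c}{180}\,y_0^5\,(y_0+6u)+\frac{N_c^2+2}{18N_c}\big(L_N^3-u^3\big)^2\Big]+\dots
\label{eq:Fexp}
\end{align}
The four-loop term has six logarithms and survives in $\ln\mathcal F$, so the series does not exponentiate in the usual sense. Its first part comes from real wide-angle radiation changing the color seen by a later Glauber exchange. Coherence-violating logarithms thus occur within the ordinary threshold soft function.

Combining eq.~(\ref{eq:sigmares}) with eq.~(\ref{eq:Fexp}) at $u=0$ predicts the two highest logarithms of the three-loop soft exponent. At $\mu=\mu_s$,
\begin{equation}
\label{eq:3loop}
\ln\langle F|\hat{\bm s}|F\rangle\Big|_{a^3}=\Big[\frac{C_A\beta_0^2}{3}-\frac{4\pi^2N_c^3}{3(N_c^2-1)}\Big]Y^4+\frac{C_A}{3}\big(2\beta_1+\beta_0\gamma_1\big)Y^3+\mathcal O(Y^2)\,,
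\end{equation}
where $\gamma_1$ is the two-loop coefficient of $\gc$. For $n_l=5$ the first bracket is $58.8-44.4$. The Glauber term cancels about three quarters of the running-coupling term, although it is suppressed by $1/N_c^2$. We know of no independent calculation with which to compare eq.~(\ref{eq:3loop}).

Finally we integrate over the angle to obtain the invariant mass distribution. In the forward region the Born term gives the flat measure $dY$ on $0<Y<L_M$, with $L_M=\ln(M^2/m_t^2)$. The integration adds one logarithm. Terms suppressed by $e^{-Y}$ gain none, and they are controlled by the fixed-angle resummation. Equation~(\ref{eq:matched}) therefore contains all terms
\begin{equation}
\alpha_s^{2+n}L^k\,,\qquad 2n-2\le k\le2n+1\,,
\end{equation}
of $d\widetilde\sigma/dM$, where $L$ is now $L_N$ or $L_M$. The difference $h_2(r)-h_2(1)$ vanishes as a power for $p_T\gg m_t$, so it enters only the fifth tower of the integrated distribution.

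The leading tower can be summed in closed form. For $\mu_f=M$, eqs.~(\ref{eq:CD}) and~(\ref{eq:oneloop}) give the double-logarithmic exponent
\begin{equation}
8aL_N(C_AL_N-C_FL_M)+8aC_AL_NY+2aC_FY^2\,.
\end{equation}
With $b=2C_Fa$ and $Y_0=2C_AL_N/C_F$, the integral over $Y$ is
\begin{equation}
\frac{d\widetilde\sigma/dM}{d\widetilde\sigma^{\rm LO}/dM}=e^{8aL_N(C_AL_N-C_FL_M)}\,
\frac{\sqrt\pi\,e^{-bY_0^2}}{2\sqrt b\,L_M}\Big[\mathrm{erfi}\big(\sqrt b\,(L_M+Y_0)\big)-\mathrm{erfi}\big(\sqrt b\,Y_0\big)\Big]\,.
\end{equation}
The integrand increases with $Y$. Radiative corrections therefore move the tail toward still smaller $m_T$ than at Born level, which supports the use of $H_T$-based scales advocated in \cite{CHM2,Czakon}.

\section{Conclusions}
\label{sec:conclusions}

We have extended the resummation of threshold and small-mass logarithms in top-quark pair production to the small angles that dominate at large invariant mass. The matched formula keeps NNLO+NNLL$'$ accuracy at fixed angle. It adds the four highest towers of the combined threshold, mass and forward logarithms, both differentially and in the invariant mass distribution. It requires only a replacement of the soft matrix in the existing formalism.

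Two observations made this possible. The leading Regge factor of a massive quark drops out of the unpolarized hard function at the scale $m_T$. The color evolution of the soft function closes on the four hard partons, even though Glauber exchange breaks coherence, and its two-exchange terms can be summed explicitly.

The result has several limitations. It has one tower fewer in the forward region than at fixed angle. A fifth would require quark Reggeization at next-to-leading logarithmic order and further two- and three-loop terms in the kernel. We have not extracted $h_2(r)$ for $r<1$ from the massive two-loop amplitude, and logarithms from closed top-quark loops remain unresummed. Like the earlier calculation, ours assumes $m_t\gg M/N$ and omits power corrections in $1/N$ beyond NNLO. The effect on LHC predictions remains to be evaluated numerically.

\appendix

\section{The collinear-soft function at one loop}
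\label{app:csoft}

Write $k^-=\bar n\cdot k$ and $\bm k_T=k^-\bm z$. Let $\bm z_3=\bm p_T/M$, $\delta=m_t/M$ and $\mathcal D=(\bm z-\bm z_3)^2+\delta^2$. In the collinear-soft region $w=e^{-Nk^-/M}$. After the $k^-$ integration, a dipole contributes
\begin{equation}
I_{ij}=a\,e^{\epsilon\gamma_E}\Big(\frac{\mu N}{M}\Big)^{2\epsilon}\Gamma(-2\epsilon)\int\frac{d^{2-2\epsilon}z}{\pi^{1-\epsilon}}\,(k^-)^2W_{ij}\,.
\end{equation}
For $ij=3\bar n$, $33$ and $13$, the integrand $(k^-)^2W_{ij}$ equals $2/\mathcal D$, $4\delta^2/\mathcal D^2$ and $2(\bm z_3^2+\delta^2)/(\bm z^2\mathcal D)$, respectively. The dipole $1\bar n$ is scaleless. With $\mathcal N=e^{-\epsilon\gamma_E}\Gamma(1-2\epsilon)\Gamma(1+\epsilon)=1+\frac{5\pi^2}{12}\epsilon^2+\dots$, we obtain
\begin{equation}
I_{3\bar n}=-\frac{a\,\mathcal N}{\epsilon^2}\,e^{-\epsilon\ell_m},\quad
I_{33}=-\frac{2a\,\mathcal N}{\epsilon}\,e^{-\epsilon\ell_m},\quad
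I_{13}=\frac{a\,\mathcal N}{\epsilon^2}\,e^{-\epsilon\ell}\,{}_2F_1(1+\epsilon,-\epsilon;1-\epsilon;r)\,.
\end{equation}
The hypergeometric function is $1-\epsilon\Lambda-\epsilon^2[2\,\mathrm{Li}_2(r)+\Lambda^2/2]+\dots$, and $\ell_m=\ell-\Lambda$. The sum over dipoles is
\begin{equation}
-2\,\T_1\cdot\T_3\,I_{13}+2\,\T_3\cdot\Q\,I_{3\bar n}-C_FI_{33}
=-2\,\T_1\cdot\T_3\,(I_{13}-I_{3\bar n})+C_F(2I_{3\bar n}-I_{33})\,.
\end{equation}
The finite part of the last term is the one-loop term of $\widetilde s_D$ in eq.~(\ref{eq:CD}). The other combination is
\begin{equation}
I_{13}-I_{3\bar n}=a\Big[\frac{2}{\epsilon^2}-\frac{2\ell}{\epsilon}+\ell^2+\frac{5\pi^2}{6}-2\,\mathrm{Li}_2(r)\Big]\,.
\end{equation}
Adding the backward region gives $\sigma_c$ in eq.~(\ref{eq:oneloop}).

\section{Color traces}
\label{app:color}

Let $|c_1\rangle$ be the normalized state in which the two gluons form a singlet. On the three-dimensional singlet space, $\V=-\frac{N_c}{2}(1+|c_1\rangle\langle c_1|)$. As a map from the pair $(2,4)$ to the pair $(1,3)$, the state $|c_1\rangle$ is proportional to the identity. Hence $|\langle R|c_1\rangle|^2=d_R/[N_c(N_c^2-1)]$. Since $\V|F\rangle$ is a singlet,
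\begin{equation}
\langle F|\V\bm P_R\bar{\bm P}_{R'}\V|F\rangle=\delta_{RR'}\,|\langle R|\V|F\rangle|^2\equiv\delta_{RR'}\,v_R\,,
\end{equation}
and the overlaps give $v_\pm$ in eq.~(\ref{eq:weights}).

For the second term of eq.~(\ref{eq:rhol}) the trace factorizes over the two pairs. Color invariance implies $\tr[\T_1^a\bm P_R\T_1^b\bm P_F]=\delta^{ab}N_c\,p_R/(N_c^2-1)$, which defines $p_R$. In components $(\bm P_F)^{cd}=t^ct^d/C_F$, and the antisymmetry of $f^{abc}$ gives $\T_1^a\bm P_F\T_1^a=(\T_1\cdot\T_3)^2/C_F$. The eigenvalues of $\T_1\cdot\T_3$ are $(\Delta_R-N_c)/2$, which yields $p_R$ in eq.~(\ref{eq:weights}). Multiplying the two traces and dividing by $N_c^2$ gives $p_Rp_{R'}/(N_c^2-1)$.

The sum rules used in section~\ref{sec:results} follow from the explicit values:
\begin{equation}
\sum_Rp_R=N_c\,,\quad \sum_Rp_R\Delta_R=\frac{N_c^2}{2}\,,\quad \sum_Rv_R\Delta_R=\kappa\,,\quad \sum_Rv_R\Delta_R^2=\kappa\,\frac{N_c^2+2}{N_c}\,.
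\end{equation}

\section{The imaginary part of the two-loop soft function}
\label{app:im}

We take $r=1$. The part of the one-loop current with the common phase gives no three-parton term in either momentum region, because each region sees at most three color charges, whose sum is zero. The interference of eq.~(\ref{eq:current}) with the tree-level current, plus its conjugate, is proportional to
\begin{equation}
[\V,\bm J^{(0)\dagger}\bm J^{(0)}]=g^2\,[\V,\T_t^2]\,(W_{14}+W_{23}-W_{13}-W_{24})\,.
\end{equation}
Let $K_n$ be the phase-space integral of $g^2w\,(\mu^2/k_T^2)^{(n-1)\epsilon}$ times the last bracket. The real-virtual term involves $K_2$, and the counterterm acting on the one-loop soft function involves $K_1$. The remaining counterterms are pure poles. We therefore need the finite part of
\begin{equation}
\label{eq:imbare}
\frac{4\pi i\,a}{\epsilon}\,[\V,\T_t^2]\,\big(c_\Gamma K_2-K_1\big)\,.
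\end{equation}
The wide-angle and collinear-soft regions are separately well defined in dimensional regularization, and they give
\begin{equation}
K_n=4a\,e^{\epsilon\gamma_E}\bigg\{\frac{\Gamma^2(-n\epsilon)}{\Gamma(1-\epsilon)}\Big(\frac{\mu N}{M}\Big)^{2n\epsilon}
+\Gamma(-2n\epsilon)\big[G(\alpha)-G(1+\alpha)\big]\Big(\frac{\mu N}{m_T}\Big)^{2n\epsilon}\bigg\}\,.
\end{equation}
Here $\alpha=(n-1)\epsilon$, and $G$ is the transverse bubble integral
\begin{equation}
G(\alpha)=\frac{\Gamma(1-\epsilon-\alpha)\,\Gamma(-\epsilon)\,\Gamma(\alpha+\epsilon)}{\Gamma(\alpha)\,\Gamma(1-2\epsilon-\alpha)}\,.
\end{equation}
Expanding in $\epsilon$, for $n=1,2$,
\begin{equation}
K_n=\frac{4a}{n^2\epsilon^2}\Big[e^{-n\epsilon L_s}\big(1+\mathcal O(\epsilon^2)\big)-e^{-n\epsilon\ell}\big(1+\mathcal O(\epsilon^2)\big)\Big]\,,
\end{equation}
where the $\mathcal O(\epsilon^2)$ terms are constants. At $\mu=\mu_s$ we have $L_s=0$ and $\ell=-Y$. The coefficient of $\epsilon^3$ in $4e^{\epsilon Y}-e^{2\epsilon Y}$ is $-\frac23Y^3$, and the constants produce only terms of order $Y$. Equation~(\ref{eq:imbare}) then gives eq.~(\ref{eq:impred}).

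\section{Perturbative coefficients}
\label{app:coef}

We use $da/d\ln\mu=-2\beta_0a^2-2\beta_1a^3$, $\gc=4a+\gamma_1a^2$ and $\gamma_w=\gamma_{w,1}a^2$, up to higher orders, with
\begin{align}
\gamma_1&=4\Big[C_A\Big(\frac{67}{9}-\frac{\pi^2}{3}\Big)-\frac{10}{9}\,n_l\Big]\,,\\
\gamma_{w,1}&=C_A\Big(28\zeta_3-\frac{808}{27}+\frac{11\pi^2}{9}\Big)+n_l\Big(\frac{112}{27}-\frac{2\pi^2}{9}\Big)\,.
\end{align}
For $L=L_s$ or $\ell$, the expansion of eq.~(\ref{eq:sigmares}) is
\begin{align}
\sigma={}&a\big(2L^2+c^{(1)}\big)+a^2\Big[-\frac23\beta_0L^3+\frac{\gamma_1}{2}L^2+\big(\gamma_{w,1}-\beta_0c^{(1)}\big)L+c^{(2)}\Big]\nonumber\\
&+a^3\Big[\frac{\beta_0^2}{3}L^4-\frac{2\beta_1+\beta_0\gamma_1}{3}L^3+\mathcal O(L^2)\Big]+\dots
\end{align}
The constants $c^{(1)}$ are given in eq.~(\ref{eq:oneloop}). The two-loop constants are beyond the four towers and are used only in section~\ref{sec:checks}. They are \cite{Belitsky,BNX,BBM}
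\begin{align}
c_w^{(2)}&=C_A\Big(\frac{2428}{81}+\frac{67\pi^2}{54}-\frac{22\zeta_3}{9}-\frac{\pi^4}{3}\Big)+n_l\Big(-\frac{328}{81}-\frac{5\pi^2}{27}+\frac{4\zeta_3}{9}\Big)\,,\\
c_c^{(2)}\big|_{r=1}&=C_A\Big(\frac{2428}{81}+\frac{335\pi^2}{54}-\frac{22\zeta_3}{9}-\frac{14\pi^4}{15}\Big)+n_l\Big(-\frac{328}{81}-\frac{25\pi^2}{27}+\frac{4\zeta_3}{9}\Big)\,.
\end{align}

\end{document}
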